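\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{Cap}

\begin{document}
\title{Doubly stochastic Yule cascades: Sharp criteria for the explosion problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
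Dascaliuc, Pham, Thomann and Waymire gave separate sufficient conditions for explosion and for non-explosion of doubly stochastic Yule cascades. We close the gap between them. The distribution of the explosion time is bounded above and below by optimal stopping problems along a single path. This settles the explosion problem except at one critical value, and a capacity criterion covers that value as well. For self-similar cascades with nondecreasing intensity we obtain an explicit necessary and sufficient condition, with no assumption on the law of the ratios. In particular, the self-similar cascade of the Navier-Stokes equations in dimension $d\ge3$ explodes if and only if $d\le 11$. We also determine the whole explosive region for fractional dissipation, and the threshold for the birth-death cascade.
\end{abstract}

\noindent\textbf{AMS subject classification.} 60J80, 60H30, 35Q30.

\section{Introduction}

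Doubly stochastic Yule (DSY) cascades were introduced by Dascaliuc, Pham, Thomann and Waymire \cite{part1,part2} to describe the branching structure behind the Le Jan--Sznitman representation \cite{lejan} of solutions to the Navier-Stokes equations (NSE). Each particle has a random state, lives for an exponential time whose rate depends on that state, and then splits in two. The explosion problem asks whether infinitely many splittings can occur in bounded time. It is also a first passage percolation problem on a tree with Markov dependent passage times.

We use the notation of \cite{part2}. The binary tree is $\T=\{\theta\}\cup\bigcup_{n\ge1}\{1,2\}^n$ and its boundary is $\partial\T=\{1,2\}^\infty$. A vertex $v$ has height $|v|$, ancestors $v|j$ for $0\le j\le|v|$, and offspring $v*1$, $v*2$.

\begin{defi}[DSY cascade and explosion time]
Let $\{X_v\}_{v\in\T}$ be random variables in a measurable space $(S,\mathscr S)$, let $\lambda:S\to(0,\infty)$ be measurable, and let $\{T_v\}_{v\in\T}$ be i.i.d.\ mean one exponential clocks, independent of $\{X_v\}$. The family $\{\lambda(X_v)^{-1}T_v\}_{v\in\T}$ is a \emph{DSY cascade}. Its birth times $\tau_v$ and its \emph{explosion time} $\zeta$ are given by
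\[
\tau_v=\sum_{j=0}^{|v|-1}\frac{T_{v|j}}{\lambda(X_{v|j})},\qquad \zeta_n=\min_{|v|=n}\tau_v,\qquad \zeta=\lim_{n\to\infty}\zeta_n .
\]
We write $\PP_a$ when $X_\theta=a$. The cascade is \emph{explosive} if $\PP_a(\zeta<\infty)>0$ and \emph{non-explosive} otherwise.
\end{defi}

A spectral criterion for non-explosion in the time-reversible case was proved in \cite{part1}. The main theorem of \cite{part2} dispenses with reversibility. It gives non-explosion when the probability that a path avoids a set of bounded intensity for $n$ steps is $O(r^{-n})$ with $r>2$. The same paper proves explosion when a greedy path is fast enough. These two tests do not meet. For the self-similar cascade of the NSE they give explosion for $d=3$ and non-explosion for $d\ge12$, and the dimensions $4\le d\le11$ are left open there. An interval of parameters is also left open for the birth-death cascade. More recently, the same authors studied the dissipation $(-\Delta)^\gamma$. Their result \cite[Thm.~3.15]{frac} gives explosion if $d=1$ or $\gamma\ge(d+3)/6$, and non-explosion under a strict moment inequality. It does not cover the parameters in between, which include $\gamma=1$, $4\le d\le 11$.

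In this paper we prove a stronger form of the non-explosion theorem of \cite{part2} together with a converse (Theorem~\ref{main}), and a criterion that is necessary and sufficient for every branching Markov chain (Theorem~\ref{capacity}). For self-similar cascades with nondecreasing intensity the answer is explicit (Theorem~\ref{selfsim}). It decides all of the cases just listed (Theorem~\ref{nse} and Proposition~\ref{birthdeath}).

Several of our tools come from the theory of tree-indexed processes. The optimal stopping problem in Theorem~\ref{main} is modeled on the cut-set definition of the branching number by Lyons \cite{lyons90}. Its lower bound comes from linearizing a survival equation, as in the work of Bertacchi and Zucca \cite{BZ} on global survival. Theorem~\ref{capacity} is the form taken here by the capacity theorems of Evans \cite{evans} and Lyons \cite{lyons92} for independent labels and percolation. Its proof adapts the exponential comparison of Marchal \cite{marchal}, and we claim no novelty for that method.

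The moment condition in Theorem~\ref{selfsim} is the classical condition for a branching random walk to have positive maximal speed, due to Hammersley, Kingman and Biggins (see \cite{biggins}). Series tests for explosion with i.i.d.\ passage times are due to Pemantle and Peres \cite{PP} and to Amini, Devroye, Griffiths and Olver \cite{ADGO}. Bocharov and Harris \cite{BH} treated a simple random walk branching at a power-law rate. Paths sustained by sparse large jumps, which we use for heavy-tailed ratios, also appear in Samanta's study \cite{samanta} of killed branching random walks.

\section{Main results and organization of the paper}

We work under one of two assumptions.
\begin{enumerate}
\item[(P)] Along every $s\in\partial\T$, the sequence $\{X_{s|n}\}_{n\ge0}$ is a time homogeneous Markov chain, with a transition probability $p(x,dy)$ common to all paths.
\item[(M)] For every $n$, conditionally on $\{X_u:|u|\le n\}$, the pairs $(X_{v*1},X_{v*2})$, $|v|=n$, are independent with laws $\pi_v(X_v,\cdot)$. Here $\pi_v$ is a probability kernel from $S$ to $S\times S$ with both marginals equal to $p$.
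\end{enumerate}
Condition (P) is the pair of conditions (A), (B) of \cite{part2}. Condition (M) is the branching Markov property, and it implies (P). It allows arbitrary dependence between siblings.

Fix a path $s\in\partial\T$ and put
\[
Y_n=X_{s|n},\qquad U_n=\tau_{s|n},\qquad \mathscr H_n=\sigma(Y_0,\dots,Y_n,T_{s|0},\dots,T_{s|n-1}).
\]
For $r\ge1$ and $t>0$ define
\[
J_r(a,t)=\inf_\sigma\ \E_a\big[r^\sigma\,\one_{U_\sigma\le t}\big],
\]
where $\sigma$ runs over the bounded $(\mathscr H_n)$-stopping times. This quantity depends only on $p$ and $\lambda$, and it is nondecreasing in $r$.

\begin{thm}\label{main}
Let $a\in S$ and $t>0$.
\begin{enumerate}[(i)]
\item Under \textup{(P)}, $\ \PP_a(\zeta\le t)\le J_2(a,t)$.
\item Under \textup{(M)}, $\ \PP_a(\zeta\le t)\ge(2-r)J_r(a,t)$ for every $1\le r<2$.
\end{enumerate}
In particular, assume \textup{(M)} and let $r_c(a)=\inf\{r\ge1: J_r(a,t)>0\text{ for some }t\}\in[1,\infty]$. The cascade is explosive if $r_c(a)<2$ and non-explosive if $r_c(a)>2$.
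\end{thm}

The following two consequences are convenient in applications. As in \cite{part2}, let $I_n(x,A)=\PP_x(Y_1\notin A,\dots,Y_n\notin A)$, with $I_0=1$.

\begin{cor}\label{nonexp}
Assume \textup{(P)}. Suppose that $\lambda$ is bounded on a set $A\in\mathscr S$ and that
\[
\sup_{x\in A\cup\{a\}}\ \sum_{n\ge0}2^nI_n(x,A)<\infty .
\]
Then $\PP_a(\zeta=\infty)=1$.
\end{cor}

This contains the main non-explosion theorem of \cite{part2}. That theorem requires $I_n(x,A)\le C(x)r^{-n}$ with $r>2$ and $C$ bounded on $A$, as well as conditional independence of subtrees.

\begin{cor}\label{exp}
Assume \textup{(M)}. Let $\QQ$ be a law for the sequence $\{Y_n\}$ under which, for every $n$, the vector $(Y_0,\dots,Y_n)$ has a density $D_n$ with respect to its law under $\PP_a$. Then for all $C\ge1$ and $1\le r<2$,
\begin{equation}\label{tilt}
\PP_a(\zeta<\infty)\ge\frac{2-r}{C}\ \QQ\Big(\sum_{n}\frac1{\lambda(Y_n)}<\infty\ \text{ and }\ D_n\le Cr^n\text{ for all }n\Big).
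\end{equation}
Suppose that $\QQ,C,r$ can be chosen for each $a\in S$ so that the right side is at least a positive constant independent of $a$. Then the cascade is a.s.\ explosive for every initial state.
\end{cor}

Theorem~\ref{main} and its corollaries are proved in Section~\ref{proofmain}. When $r_c(a)=2$, the pair $(p,\lambda)$ does not in general determine whether explosion occurs (Section~\ref{critical}). An exact criterion must therefore see the siblings of a path. Let
\[
\G_v=\sigma\big(T_u,X_{u*1},X_{u*2}:\ u=v|j,\ 0\le j<|v|\big).
\]

\begin{defi}[Flows and capacity]
A \emph{$t$-flow} is a family $F=\{F_v\}_{v\in\T}$ of nonnegative random variables such that $F_v$ is $\G_v$-measurable and, a.s.,
\[
F_\theta=1,\qquad F_v=\E_a[F_{v*1}+F_{v*2}\,|\,\G_v],\qquad F_v=0\ \text{ on }[\tau_v>t].
\]
Its \emph{energy} is $\En(F)=\sup_n\En_n(F)$, where
\[
\En_n(F)=\sum_{|v|=n}\E_a[F_v^2]+2\sum_{|u|<n}\E_a[F_{u*1}F_{u*2}].
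\]
We put $\capa(a,t)=\sup_F 1/\En(F)$, which is understood to be $0$ if there is no $t$-flow.
\end{defi}

\begin{thm}\label{capacity}
Under \textup{(M)}, for all $a\in S$ and $t>0$,
\[
\capa(a,t)\le\PP_a(\zeta\le t)\le2\capa(a,t).
\]
Thus the cascade is explosive if and only if it carries a $t$-flow of finite energy for some $t$.
\end{thm}

The proof is in Section~\ref{proofcap}. We call a cascade \emph{self-similar with ratio $R$} if $S=(0,\infty)$, condition (M) holds, and $p(x,\cdot)$ is the law of $xR$ for a random variable $R\in(0,\infty)$. Define
\[
\rho_k=\inf\{x\ge1:\ \PP(R>x)\le2^{-k}\},\qquad g_n=\max_{1\le k\le n}\rho_k^{\,n/k}.
\]

\begin{thm}\label{selfsim}
Consider a self-similar DSY cascade with ratio $R$ and a nondecreasing function $\lambda$. It is a.s.\ explosive for every initial state if both of the following hold:
\begin{enumerate}
\item[\textup{(S1)}] $\PP(R>1)>0$, and $\E[R^b]\in(\frac12,\infty]$ for every $b>0$;
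\item[\textup{(S2)}] $\sum_{n\ge1}1/\lambda(g_n)<\infty$.
\end{enumerate}
Otherwise it is non-explosive for every initial state. Given \textup{(S1)}, condition \textup{(S2)} follows from
\begin{equation}\label{osgood}
\int_1^\infty\frac{dx}{x\lambda(x)}<\infty,
\end{equation}
and it is equivalent to \eqref{osgood} if $\E[R^b]<\infty$ for some $b>0$.
\end{thm}

In particular, if $\lambda$ is a positive power of $x$, explosion is equivalent to (S1). The joint law of the siblings plays no role here, even at criticality. The proof is in Section~\ref{proofself}.

Our principal application is to the self-similar cascade of the NSE in $\mathbb R^d$ with dissipation $(-\Delta)^\gamma$. It is called the $(d,\gamma)$-cascade in \cite{frac}, and is defined for $d\ge1$ and $\frac12<\gamma<\frac{d+2}4$.

\begin{thm}\label{nse}
The following hold for every nonzero initial wave vector.
\begin{enumerate}[(i)]
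\item For $\gamma=1$, the cascade is a.s.\ explosive if $3\le d\le11$ and non-explosive if $d\ge12$.
\item For $d\le7$, the cascade is a.s.\ explosive for every $\gamma\in(\frac12,\frac{d+2}4)$.
\item For $d\ge8$, there is $\gamma_d\in(\frac12,\frac{d+3}6)$ such that the cascade is non-explosive if $\gamma\le\gamma_d$ and a.s.\ explosive if $\gamma>\gamma_d$. It is the unique root in that interval of $\alpha(d,2\gamma-1)=\frac12$, where $\alpha$ is given by \eqref{alpha}.
\end{enumerate}
\end{thm}

Section~\ref{prelim} collects preliminary facts. Probabilistic examples are treated in Section~\ref{examples}, and Theorem~\ref{nse} is proved in Section~\ref{proofnse}.

\section{Preliminary notions}\label{prelim}

Call $(T_v,X_{v*1},X_{v*2})$ the \emph{mark} of $v$, and let $\F_n$ be generated by the marks of all vertices of height less than $n$. Then $X_v$ and $\tau_v$ are $\G_v$-measurable, $\G_v\subset\F_{|v|}$, and $\G_{v*1}=\G_{v*2}$. Under (M), given $\F_n$, the marked subtrees rooted at the vertices $v$ of height $n$ are independent, and the law of each depends only on $v$ and $X_v$.

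Fix $n$ and $t$. For $|v|\le n$ put
\[
q_v=\PP_a\big(\tau_{v*w}\le t\text{ for some }w\text{ with }|v*w|=n\ \big|\ \G_v\big).
\]
Under (M), the subtrees at $v*1$ and $v*2$ are independent given $\G_{v*1}$. Therefore
\begin{equation}\label{rec}
q_v=\one_{\tau_v\le t}\quad(|v|=n),\qquad q_v=\E_a\big[1-(1-q_{v*1})(1-q_{v*2})\,\big|\,\G_v\big]\quad(|v|<n).
\end{equation}
Note that $q_\theta=\PP_a(\zeta_n\le t)$ decreases to $\PP_a(\zeta\le t)$ as $n\to\infty$.

The joint density of $k$ clocks is at most $1$, so
\begin{equation}\label{gamma}
\PP(\text{the sum of $k$ given clocks is at most }x)\le x^k/k!.
\end{equation}
This yields the following first moment bound, in the spirit of \cite{PP}.

\begin{lem}\label{speed}
In any DSY cascade, let $\Lambda_n=\max_{|v|\le n}\lambda(X_v)$. Then $\zeta=\infty$ a.s.\ on the event $[\sum_n1/\Lambda_n=\infty]$.
\end{lem}

\begin{proof}
By \eqref{gamma}, the probability that $\sum_{j<k}T_{v|j}\le k/8$ for some $|v|=k$ is at most $2^k(e/8)^k$, which is summable. Hence a.s.\ there is $n_0$ such that $\sum_{j<k}T_{v|j}\ge(k-n_0)^+/8$ for all $v$ and all $k\le|v|$. Since $1/\Lambda_j$ is nonincreasing, summation by parts gives, for $|v|=n>n_0$,
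\[
\tau_v\ge\sum_{j<n}\frac{T_{v|j}}{\Lambda_j}\ge\frac18\sum_{j=n_0}^{n-1}\frac1{\Lambda_j}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main} and its corollaries}\label{proofmain}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $\sigma\le N$ be a stopping time, viewed as a function of the states and clocks along a path. Apply this rule along every path, and let $\Pi$ be the set of vertices at which it stops. Every vertex of height $N$ has an ancestor in $\Pi$, possibly itself. So on $[\zeta\le t]$ some $v\in\Pi$ has $\tau_v\le t$. By (P),
\[
\PP_a(\zeta\le t)\le\sum_{n=0}^N\sum_{|v|=n}\PP_a(v\in\Pi,\ \tau_v\le t)=\sum_{n=0}^N2^n\PP_a(\sigma=n,\ U_n\le t)=\E_a[2^\sigma\one_{U_\sigma\le t}].
\]

(ii) Define functions $V_k:S\times[0,\infty)\to[0,1]$ by
\[
V_0(x,u)=\one_{u\le t},\qquad V_{k+1}(x,u)=\min\big\{\one_{u\le t},\ r\,\E_x[V_k(Y_1,u+U_1)]\big\}.
\]
Fix $n$, and let $\sigma\le n$ be the first $k$ for which $V_{n-k}(Y_k,U_k)=\one_{U_k\le t}$. Before time $\sigma$ the minimum is attained by its second term. Hence $r^kV_{n-k}(Y_k,U_k)$, stopped at $\sigma$, is a martingale, and
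\begin{equation}\label{value}
V_n(a,0)=\E_a[r^\sigma\one_{U_\sigma\le t}]\ge J_r(a,t).
\end{equation}

Put $\varepsilon=2-r\in(0,1]$. We show by backward induction that
\begin{equation}\label{sub}
q_v\ge\varepsilon V_{n-|v|}(X_v,\tau_v).
\end{equation}
This is clear for $|v|=n$. Let $|v|=n-k-1$ and $y_i=\varepsilon V_k(X_{v*i},\tau_{v*i})\in[0,\varepsilon]$. Since $y_1y_2\le\varepsilon(y_1+y_2)/2$, the induction hypothesis gives
\[
1-(1-q_{v*1})(1-q_{v*2})\ge y_1+y_2-y_1y_2\ge\frac r2\,(y_1+y_2).
\]
Both marginals of $\pi_v$ equal $p$. So \eqref{rec} yields $q_v\ge\varepsilon r\,\E_x[V_k(Y_1,u+U_1)]$, evaluated at $(x,u)=(X_v,\tau_v)$. This proves \eqref{sub}. Taking $v=\theta$ and using \eqref{value}, we get $\PP_a(\zeta_n\le t)\ge\varepsilon J_r(a,t)$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonexp}]
Let $\lambda\le c$ on $A$, and let $\sigma_1<\sigma_2<\cdots$ be the times $n\ge1$ at which $Y_n\in A$. By assumption there is $K<\infty$ with
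\[
\E_x[2^{\sigma_1}]=1+\sum_{n\ge0}2^nI_n(x,A)\le K\qquad\forall\,x\in A\cup\{a\}.
\]
The strong Markov property gives $\E_a[2^{\sigma_k}]\le K^k$. Also $cU_{\sigma_{k+1}}\ge\sum_{i=1}^kT_{s|\sigma_i}$. By \eqref{gamma}, given the whole chain $\{Y_n\}$, the event $[U_{\sigma_{k+1}}\le t]$ has probability at most $(ct)^k/k!$. Using the stopping time $\sigma_{k+1}\wedge N$, we obtain
\[
J_2(a,t)\le K^{k+1}\frac{(ct)^k}{k!}+\E_a[2^{\sigma_{k+1}}\one_{\sigma_{k+1}>N}].
\]
Let $N\to\infty$ and then $k\to\infty$. Thus $J_2(a,t)=0$ for all $t$, and Theorem~\ref{main}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exp}]
Extend $\QQ$ by independent mean one exponential clocks. Then $D_n$ is the density of $\QQ$ on $\mathscr H_n$. Let $B=[D_n\le Cr^n\ \forall n]$ and $U_\infty=\lim U_n$. For any bounded stopping time $\sigma$,
\[
\QQ(B,\ U_\infty\le t)\le\sum_n\QQ(\sigma=n,\ D_n\le Cr^n,\ U_n\le t)\le C\,\E_a[r^\sigma\one_{U_\sigma\le t}].
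\]
By Theorem~\ref{main}(ii), $\PP_a(\zeta\le t)\ge(2-r)C^{-1}\QQ(B,\ U_\infty\le t)$. The conditional mean of $U_\infty$ given $\{Y_n\}$ is $\sum1/\lambda(Y_n)$, so $U_\infty<\infty$ a.s.\ on the event that this series converges. Letting $t\to\infty$ gives \eqref{tilt}.

Suppose the right side of \eqref{tilt} can be made at least $c>0$ for every $a$. Let $f(v,x)$ be the non-explosion probability of the subtree at $v$ started from $x$. This subtree satisfies (M) with the same $p$, so $\sup f\le1-c$. On the other hand,
\[
f(v,x)=\int f(v*1,y_1)f(v*2,y_2)\,\pi_v(x,dy_1dy_2),
\]
so $\sup f\le(\sup f)^2$. Hence $f\equiv0$.
\end{proof}

\section{Proof of Theorem~\ref{capacity}}\label{proofcap}

A \emph{$t$-flow of depth $n$} is a family $\{F_v\}_{|v|\le n}$ that satisfies the conditions of a $t$-flow up to height $n$.

\begin{lem}\label{energy}
For such a flow, $Z_k=\sum_{|v|=k}F_v$, $k\le n$, is a mean one $(\F_k)$-martingale and $\E_a[Z_k^2]=\En_k(F)$.
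\end{lem}

\begin{proof}
Given $\F_k$, the sums $F_{v*1}+F_{v*2}$, $|v|=k$, are independent. The conditional law of each is the same as its law given $\G_v$, so its conditional mean is $F_v$. This gives the martingale property. Let $O_k$ be the sum of $\E_a[F_vF_w]$ over ordered pairs of distinct vertices of height $k$. The same independence gives $O_{k+1}=O_k+2\sum_{|u|=k}\E_a[F_{u*1}F_{u*2}]$. Since $O_0=0$, the formula follows.
\end{proof}

If $F$ is a $t$-flow, then $Z_n>0$ implies $\zeta_n\le t$. The Cauchy--Schwarz inequality gives $\PP_a(\zeta_n\le t)\ge1/\En(F)$ for all $n$. This is the lower bound in Theorem~\ref{capacity}. The upper bound rests on the next lemma.

\begin{lem}\label{finite}
If $\PP_a(\zeta_n\le t)>0$, there is a $t$-flow of depth $n$ with $\En_n(F)\le2/\PP_a(\zeta_n\le t)$.
\end{lem}

\begin{proof}
We use the convention $0/0=0$. The map $\omega(x)=x/(1-x)$ is an increasing bijection from $[0,1]$ to $[0,\infty]$. Define $x\oplus y$ and $\varphi$ by
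\[
\omega(x\oplus y)=\omega(x)+\omega(y),\qquad\varphi(x)=1-e^{-2\omega(x)}.
\]
Then $1-\varphi(x\oplus y)=(1-\varphi(x))(1-\varphi(y))$. Moreover $\varphi(0)=0$, $\varphi(1)=1$, $\varphi'(0)=2$, and $\varphi''(x)=-4x(1-x)^{-4}e^{-2\omega(x)}\le0$. So $\varphi$ is concave and $\varphi(x)\le2x$.

Put $c_v=\one_{\tau_v\le t}$ for $|v|=n$, and for $|v|<n$ put
\[
\bar c_v=c_{v*1}\oplus c_{v*2},\qquad c_v=\E_a[\bar c_v\,|\,\G_v].
\]
By backward induction, $c_v=0$ on $[\tau_v>t]$, and $q_v\le\varphi(c_v)$. For the second claim, \eqref{rec} and Jensen's inequality give $q_v\le\E_a[\varphi(\bar c_v)|\G_v]\le\varphi(c_v)$. In particular, $c_\theta\ge\frac12\PP_a(\zeta_n\le t)>0$.

On $[\bar c_v>0]$ let $w_{v,i}=\omega(c_{v*i})/\omega(\bar c_v)$ for $i=1,2$. If the denominator is infinite, instead give weight $1$ to the first $i$ with $c_{v*i}=1$, and weight $0$ to the other. In both cases $w_{v,1}+w_{v,2}=1$. Since $1/x=1+1/\omega(x)$,
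\begin{equation}\label{parallel}
\frac{w_{v,1}^2}{c_{v*1}}+\frac{w_{v,2}^2}{c_{v*2}}+2w_{v,1}w_{v,2}=1+\frac1{\omega(\bar c_v)}=\frac1{\bar c_v}.
\end{equation}
Define $F_\theta=1$ and $F_{v*i}=F_v\,\bar c_v\,w_{v,i}/c_v$, with $F_{v*i}=0$ if $c_v\bar c_v=0$. Then $F_v$ is $\G_v$-measurable and vanishes on $[c_v=0]$, and $\E_a[F_{v*1}+F_{v*2}|\G_v]=F_v$. So $F$ is a $t$-flow of depth $n$. By \eqref{parallel},
\[
\E_a\Big[\frac{F_{v*1}^2}{c_{v*1}}+\frac{F_{v*2}^2}{c_{v*2}}+2F_{v*1}F_{v*2}\Big]=\E_a\Big[\frac{F_v^2\,\bar c_v}{c_v^2}\Big]=\E_a\Big[\frac{F_v^2}{c_v}\Big].
\]
Consequently $\sum_{|v|=k}\E_a[F_v^2/c_v]+2\sum_{|u|<k}\E_a[F_{u*1}F_{u*2}]$ does not depend on $k\le n$. It equals $1/c_\theta$ for $k=0$ and $\En_n(F)$ for $k=n$.
\end{proof}

Now suppose $q=\PP_a(\zeta\le t)>0$, and let $F^{(n)}$ be the flows of Lemma~\ref{finite}. By Lemma~\ref{energy}, $\E_a[(Z^{(n)}_k)^2]\le2/q$ for all $k\le n$. So for each $v$ the sequence $\{F_v^{(n)}\}_{n\ge|v|}$ is bounded in $L^2(\G_v)$. Along a diagonal subsequence, $F_v^{(n)}$ converges weakly to some $F_v$ for every $v$. The conditions defining a flow are convex and closed in $L^2$, so $F$ is a $t$-flow. By weak lower semicontinuity of the norm, $\En_k(F)=\E_a[Z_k^2]\le2/q$ for every $k$. Hence $q\le2\capa(a,t)$, and Theorem~\ref{capacity} is proved.

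\section{Self-similar DSY cascades and proof of Theorem~\ref{selfsim}}\label{proofself}

Along a path, the ratios $R_n=Y_n/Y_{n-1}$ are i.i.d.\ copies of $R$. Write
\[
\ell_k=\ln\rho_k\ge0,\qquad \beta_n=\max_{1\le k\le n}\ell_k/k,\qquad\text{so that}\qquad g_n=e^{n\beta_n}.
\]
Both $\beta_n$ and $g_n$ are nondecreasing. By the definition of $\rho_k$,
\begin{equation}\label{quantile}
\PP(R>\rho_k)\le2^{-k},\qquad\text{and}\qquad\PP(R\ge\rho_k)\ge2^{-k}\ \text{ if }\rho_k>1 .
\end{equation}
If $\PP(R>1)>0$, then $\beta_n>0$ for large $n$. If $\E[R^b]<\infty$ for some $b>0$, Markov's inequality gives $\ell_k=O(k)$, so $\beta_n$ is bounded. For any constant $\beta>0$, monotonicity of $\lambda$ shows that $\sum1/\lambda(e^{\beta n})<\infty$ is equivalent to \eqref{osgood}. This proves the last assertion of the theorem.

\subsection{Non-explosion}

Suppose (S1) fails. If $R\le1$ a.s., then $X_v\le a$ for all $v$. If $\E[R^b]\le\frac12$ for some $b>0$, then $\sum_{|v|=n}X_v^b$ is a nonnegative supermartingale, and so it is a.s.\ bounded in $n$. In both cases $\sup_vX_v<\infty$ a.s. Hence $\Lambda_n$ is bounded and Lemma~\ref{speed} gives $\zeta=\infty$.

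Suppose next that (S1) holds and (S2) fails. Let $K_j=\min\{k\ge1:R_j\le\rho_k\}$. These variables are i.i.d.\ with $\PP(K_j>k)\le2^{-k}$. Comparing with a geometric variable, $\E[(3/2)^{K_j}]\le\sum_{k\ge1}(3/4)^k=3$. Therefore
\[
\PP(K_1+\dots+K_n>5n)\le3^n(2/3)^{5n}=(32/81)^n.
\]
On the complementary event, for all $m\le n$,
\[
\ln(Y_m/a)\le\sum_{j=1}^n\ell_{K_j}\le\beta_{5n}\sum_{j=1}^nK_j\le\ln g_{5n}.
\]
There are $2^n$ paths of length $n$, and $\sum(64/81)^n<\infty$. So a.s.\ $\max_{|v|\le n}X_v\le a\,g_{5n}$ for all large $n$. Since $g_{6n}/g_{5n}\ge e^{n\beta_{5n}}\to\infty$, we get $\Lambda_n\le\lambda(g_{6n})$ for all large $n$. The terms $1/\lambda(g_n)$ are nonincreasing, so $\sum1/\lambda(g_{6n})=\infty$. Lemma~\ref{speed} again gives $\zeta=\infty$ a.s.

\subsection{Explosion}

Let $\mu$ be the law of $\ln R$. We first find a step distribution with positive drift whose entropy relative to $\mu$ is less than $\ln2$.

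\begin{lem}\label{nu}
Under \textup{(S1)} there is a probability measure $\nu\ll\mu$ with bounded support and positive mean, such that $\ln\frac{d\nu}{d\mu}$ is $\nu$-a.s.\ bounded and $h=\int\ln\frac{d\nu}{d\mu}\,d\nu\in[0,\ln2)$.
\end{lem}

\begin{proof}
Let $m_K(b)=\int_{[-K,K]}e^{bx}\mu(dx)$. Choose $K_0$ with $\mu((0,K_0])>0$. Then $m_{K_0}(b)\to\infty$ as $b\to\infty$, so there is $b_0$ such that $m_K\ge1$ on $[b_0,\infty)$ for all $K\ge K_0$. The open sets $\{b:m_K(b)>\frac12\}$ increase with $K$, and they cover $[0,b_0]$ by (S1) and monotone convergence. By compactness we can fix $K\ge K_0$ such that $m=m_K>\frac12$ on $[0,\infty)$.

The function $m$ is smooth and strictly convex, and it tends to infinity. Let $b_1$ be its minimizer on $[0,\infty)$. Then $b_1m'(b_1)=0$, and $m'(b)>0$ for $b>b_1$. For such $b$ put $\nu(dx)=m(b)^{-1}e^{bx}\one_{[-K,K]}(x)\mu(dx)$. Its mean is $m'(b)/m(b)>0$, and
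\[
h=\frac{b\,m'(b)}{m(b)}-\ln m(b)\longrightarrow-\ln m(b_1)<\ln2\qquad\text{as }b\downarrow b_1.
\]
Take $b$ close to $b_1$. Finally, $h\ge0$ by Jensen's inequality.
\end{proof}

Assume (S1) and (S2). We spend part of the remaining entropy $\ln2-h$ on large jumps. Choose an integer $L\ge2$ and $r\in(1,2)$ such that
\begin{equation}\label{budget}
h+\frac{4\ln2}L<\ln r .
\end{equation}
Fix $j_0$ with $\beta_{2^{j_0}}>0$. For $j\ge j_0$ choose $k_j\le2^j$ with $\ell_{k_j}/k_j=\beta_{2^j}$, and put $n_j=\lceil2^j/k_j\rceil$. Then $\ell_{k_j}>0$ and
\begin{equation}\label{jumps}
n_j\le2^j,\qquad n_jk_j\le2^{j+1},\qquad n_j\ell_{k_j}\ge\ln g_{2^j}.
\end{equation}
Let $B_j$ be the set of integers in $(L2^j,L2^{j+1}]$. Call the first $n_j$ elements of $B_j$, for $j\ge j_0$, \emph{jump times}. Call all other positive integers \emph{ordinary}. There are infinitely many ordinary times because $L\ge2$.

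Define $\QQ$ by taking $Y_0=a$ and independent increments $\ln R_n$. At an ordinary time the increment has law $\nu$. At a jump time in $B_j$ it has law $\mu$ conditioned on $[\ell_{k_j},\infty)$. By \eqref{quantile}, the density of this law with respect to $\mu$ is at most $2^{k_j}$.

The density $D_n$ is the product of the one-step densities. For $n\in B_j$, by \eqref{jumps}, the jump times contribute at most
\[
\sum_{i=j_0}^jn_ik_i\ln2\le2^{j+2}\ln2\le\frac{4\ln2}L\,n
\]
to $\ln D_n$. By the strong law of large numbers, the ordinary times contribute at most $hn+o(n)$, $\QQ$-a.s. So \eqref{budget} gives $\sup_nr^{-n}D_n<\infty$, $\QQ$-a.s. The law of $\{D_n\}$ does not depend on $a$. Hence there is $C\ge1$, independent of $a$, with $\QQ(D_n\le Cr^n\ \forall n)\ge\frac12$.

The partial sums of the ordinary increments tend to $+\infty$, $\QQ$-a.s., so they eventually exceed $-\ln a$. All jump increments are positive, and by \eqref{jumps} those in $B_j$ add up to at least $\ln g_{2^j}$. Thus, $\QQ$-a.s., for all large $j$ we have $Y_n\ge g_{2^j}$ throughout $B_{j+1}$, and so
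\[
\sum_{n\in B_{j+1}}\frac1{\lambda(Y_n)}\le2L\,\frac{2^j}{\lambda(g_{2^j})}.
\]
The right side is summable in $j$ by (S2) and Cauchy's condensation test. The right side of \eqref{tilt} is therefore at least $(2-r)/(2C)$ for every $a$. Corollary~\ref{exp} gives a.s.\ explosion, which completes the proof of Theorem~\ref{selfsim}.

\begin{rem}
In the non-explosive cases we showed that $\sum1/\Lambda_n=\infty$ a.s. Together with Lemma~\ref{speed}, this means that a cascade as in Theorem~\ref{selfsim} explodes exactly when $\sum1/\Lambda_n<\infty$. This is an analogue of the equivalence between explosion and min-summability studied in \cite{ADGO}.
\end{rem}

\section{DSY cascades arising from probabilistic models}\label{examples}

\subsection{Two cascades with the same law along each path}\label{critical}

Let $S=\{0,1,2,\dots\}$, $\lambda(k)=2^k$ and $X_\theta=1$. Let $p(0,0)=1$ and $p(k,k+1)=p(k,0)=\frac12$ for $k\ge1$.

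Suppose first that exactly one offspring of each vertex in a state $k\ge1$, chosen by a fair coin, moves to $k+1$. Then some path has intensities $2,4,8,\dots$, and the cascade is a.s.\ explosive.

Suppose instead that siblings are conditionally independent. Then the vertices in nonzero states form a critical Galton-Watson tree with binomial offspring law, which is a.s.\ finite. The intensities are bounded, and the cascade is non-explosive by Lemma~\ref{speed}.

Both cascades satisfy (M), so $r_c(1)=2$. Hence no criterion involving only $p$ and $\lambda$ can decide every critical case of Theorem~\ref{main}. Since $I_n(x,\{0\})\le2^{-n}$, the example also shows that summability of $2^nI_n$ in Corollary~\ref{nonexp} cannot be relaxed to boundedness.

\subsection{Heavy-tailed ratios}

Let $\PP(R>x)=\exp(-(\ln x)^\vartheta)$ for $x\ge1$, where $0<\vartheta<1$. Let $\lambda(x)=(\ln(e+x))^c$ with $c>0$. Then (S1) holds and $\ln g_n=(n\ln2)^{1/\vartheta}$. By Theorem~\ref{selfsim}, the cascade explodes if and only if $c>\vartheta$. Condition \eqref{osgood} requires $c>1$, so it cannot replace (S2) in general.

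\subsection{Birth-death branching Markov chain}

Let $S=\{1,2,\dots\}$ and $0<\delta<1$. Let $p(1,2)=1$, and let $p(k,k-1)=\delta$ and $p(k,k+1)=1-\delta$ for $k\ge2$. Put $\delta_c=(2+\sqrt3)/4$. In \cite{part2}, non-explosion is proved for $\delta>\delta_c$. Explosion is proved there for $\delta<1/\sqrt2$, with geometric intensities and conditionally independent siblings.

\begin{prop}\label{birthdeath}
Assume \textup{(M)} and let $\lambda$ be nondecreasing. For every initial state, the cascade is a.s.\ explosive if $\delta<\delta_c$ and $\sum_k1/\lambda(k)<\infty$, and it is non-explosive otherwise.
\end{prop}

\begin{proof}
If $\sum1/\lambda(k)=\infty$, apply Lemma~\ref{speed} with $\Lambda_n\le\lambda(a+n)$.

Let $\delta\ge\delta_c$, and put $z=\sqrt{\delta/(1-\delta)}$. Then $2\big((1-\delta)z+\delta/z\big)=4\sqrt{\delta(1-\delta)}\le1$. The time $\sigma=\min\{n\ge1:Y_n=1\}$ is a.s.\ finite because $\delta>\frac12$. From an initial state $x\ge2$, the process $2^nz^{Y_n}$ stopped at $\sigma$ is a supermartingale. Fatou's lemma gives $\E_x[2^\sigma]\le z^{x-1}$, and also $\E_1[2^\sigma]=2\E_2[2^\sigma]<\infty$. Since $\sum_n2^nI_n(x,\{1\})=\E_x[2^\sigma]-1$, Corollary~\ref{nonexp} applies with $A=\{1\}$.

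Finally let $\delta<\delta_c$ and $\sum1/\lambda(k)<\infty$. There is $\delta'\in(0,\frac12)$ with
\[
h=\delta'\ln\frac{\delta'}\delta+(1-\delta')\ln\frac{1-\delta'}{1-\delta}<\ln2 .
\]
Indeed, take $\delta'=\delta$ if $\delta<\frac12$. Otherwise use that $h\to-\ln\big(2\sqrt{\delta(1-\delta)}\big)<\ln2$ as $\delta'\uparrow\frac12$. Fix $r\in(e^h,2)$, and let $\QQ$ be the law of the chain with parameter $\delta'$.

Consider the simple random walk on $\mathbb Z$ that starts at $0$ and steps down with probability $\delta'$. It stays nonnegative with positive probability. Its likelihood ratio with respect to the $\delta$-walk is a.s.\ $e^{hn+o(n)}$. So for $C$ large, with some probability $c>0$, the walk stays nonnegative and this ratio is at most $Cr^n$ for all $n$. For $a\ge2$, couple the $\QQ$-chain with the walk shifted by $a$. On the event just described they agree, and $D_n$ is the above ratio. The mean number of visits of the walk to any site is at most $1/(1-2\delta')$, so $\sum1/\lambda(Y_n)<\infty$ a.s.\ on this event. For $a=1$ the same holds after the forced first step. The right side of \eqref{tilt} is thus at least $(2-r)c/C$ for all $a$, and Corollary~\ref{exp} applies.
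\end{proof}

\section{Cascades for the Navier-Stokes equations with scale-invariant kernels}\label{proofnse}

Put $\kappa=2\gamma-1\in(0,d/2)$. In the $(d,\gamma)$-cascade of \cite{frac}, each vertex carries a wave vector $W_v\in\mathbb R^d\setminus\{0\}$ and has intensity $|W_v|^{2\gamma}$. Given $W_v=\xi$, and independently of the other branchings, $W_{v*1}$ has density
\[
H(\eta|\xi)=c_{d,\gamma}\frac{|\xi|^{d-2\kappa}}{|\eta|^{d-\kappa}\,|\xi-\eta|^{d-\kappa}},
\]
and $W_{v*2}=\xi-W_{v*1}$. The case $\gamma=1$, $d\ge3$ is the self-similar cascade of \cite{part2}.

The kernel is invariant under orthogonal maps, dilations, and $\eta\mapsto\xi-\eta$. So $X_v=|W_v|$ defines a self-similar cascade with $\lambda(x)=x^{2\gamma}$. Its ratio $R$ is distributed as $|W_1|$ when $|W_\theta|=1$. Clearly $\PP(R>1)>0$ and \eqref{osgood} holds. By Theorem~\ref{selfsim}, the cascade is a.s.\ explosive if $\E[R^b]>\frac12$ for all $b>0$, and non-explosive otherwise.

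Let $G(x)=\Gamma(\frac x2)/\Gamma(\frac{d-x}2)$. The Riesz composition formula \cite[Ch.~V, \S1]{stein} states that, for $|e|=1$ and $x,y>0$ with $x+y<d$,
\[
\int_{\mathbb R^d}|\eta|^{x-d}|e-\eta|^{y-d}\,d\eta=\pi^{d/2}G(x)G(y)G(d-x-y).
\]
Hence
\[
\E[R^b]=\frac{G(\kappa+b)\,G(d-2\kappa-b)}{G(\kappa)\,G(d-2\kappa)},\qquad-\kappa<b<d-2\kappa,
\]
and the moment is infinite for all other real $b$. This function of $b$ is convex and symmetric about $b_*=(d-3\kappa)/2$, so it is minimal at $b_*$. This optimal exponent was identified in \cite{frac}, and it was used for $\gamma=1$ in \cite{part2}. The minimum value is
\begin{equation}\label{alpha}
\alpha(d,\kappa)=\frac{\Gamma(\frac{d-\kappa}4)^2}{\Gamma(\frac{d+\kappa}4)^2}\ \frac{\Gamma(\frac{d-\kappa}2)\,\Gamma(\kappa)}{\Gamma(\frac d2-\kappa)\,\Gamma(\frac\kappa2)}.
\end{equation}
Comparison with $b=0$ shows that $\alpha(d,\kappa)\le1$, with equality at $\kappa=d/3$. If $\kappa\ge d/3$, then $b_*\le0$ and $\E[R^b]\ge1$ for all $b>0$. We conclude that the cascade is non-explosive if
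\begin{equation}\label{test}
\kappa<d/3\quad\text{and}\quad\alpha(d,\kappa)\le1/2,
\end{equation}
and a.s.\ explosive in every other case.

\subsection{The critical dimension for $\gamma=1$}

We prove Theorem~\ref{nse}(i). Here $\kappa=1$, so \eqref{test} fails for $d=3$. Let $\psi=\Gamma'/\Gamma$ and $u(x)=\Gamma(x+\frac12)/\Gamma(x)$. Since $\psi$ is strictly concave, $(\ln u)'(x)=\psi(x+\frac12)-\psi(x)$ is strictly decreasing. Treating $d$ as a real variable, we have
\[
\alpha(d,1)=\frac{u(\frac{d-2}2)}{\sqrt\pi\,u(\frac{d-1}4)^2},\qquad
\frac{\partial}{\partial d}\ln\alpha(d,1)=\frac12\Big[(\ln u)'\big(\tfrac{d-2}2\big)-(\ln u)'\big(\tfrac{d-1}4\big)\Big]<0\quad\text{for }d>3.
\]
It therefore suffices to examine $d=11$ and $d=12$. First,
\[
\alpha(11,1)=\frac{\Gamma(5/2)^2}{\Gamma(3)^2}\,\frac{\Gamma(5)}{\sqrt\pi\,\Gamma(9/2)}=\frac{9\pi}{64}\cdot\frac{384}{105\pi}=\frac{18}{35}>\frac12 .
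\]
Next, log-concavity of $u$ and the identity $u(x)u(x+\frac12)=x$ give
\[
u(x)^4\ge u(x-\tfrac12)u(x)^2u(x+\tfrac12)=x(x-\tfrac12).
\]
Taking $x=11/4$, we get
\[
\alpha(12,1)=\frac{315}{256\,u(11/4)^2}\le\frac{315}{64\sqrt{99}}<\frac12,
\]
because $315^2=99225<101376=32^2\cdot99$. So \eqref{test} holds exactly when $d\ge12$.

\subsection{The phase diagram for fractional dissipation}

We prove Theorem~\ref{nse}(ii) and (iii). Fix $d$ and put $\Phi(\kappa)=\ln(2\alpha(d,\kappa))$. By the duplication formula $\Gamma(\kappa)/\Gamma(\frac\kappa2)=2^{\kappa-1}\pi^{-1/2}\Gamma(\frac{1+\kappa}2)$, the function $\Phi$ extends smoothly to $[0,d/2)$ with $\Phi(0)=0$, and
\[
\Phi'(\kappa)=\ln2+\tfrac12\psi(\tfrac{1+\kappa}2)-\tfrac12\psi(\tfrac{d-\kappa}4)-\tfrac12\psi(\tfrac{d+\kappa}4)-\tfrac12\psi(\tfrac{d-\kappa}2)+\psi(\tfrac d2-\kappa).
\]
The maximum $\ln2$ of $\Phi$ is attained at $\kappa=d/3$, so $\Phi'(d/3)=0$. From $\psi''(x)=-2\sum_{n\ge0}(x+n)^{-3}$ we obtain
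\begin{multline*}
\frac12\Phi'''(\kappa)=\sum_{n\ge0}\Big[\frac2{(d-\kappa+4n)^3}+\frac2{(d+\kappa+4n)^3}+\frac1{(d-\kappa+2n)^3}\\
-\frac8{(d-2\kappa+2n)^3}-\frac1{(1+\kappa+2n)^3}\Big].
\end{multline*}
The three positive terms add up to at most $5(d-2\kappa+2n)^{-3}$. Hence $\Phi'$ is strictly concave.

It remains to find the sign of
\[
\Delta(d)=\Phi'(0)=\tfrac12\psi(1)+\tfrac12\psi(\tfrac d2)-\psi(\tfrac d4).
\]
We have $\Delta'(d)=\frac14[\psi'(\frac d2)-\psi'(\frac d4)]<0$. The values $\psi(\frac12)=\psi(1)-2\ln2$ and $\psi(\frac34)=\psi(1)+\frac\pi2-3\ln2$, together with $\psi(x+1)=\psi(x)+1/x$, give
\[
\Delta(7)=2\ln2+\frac15-\frac\pi2>1.386+0.2-1.571>0,\qquad\Delta(8)=-\frac1{12}.
\]

Let $d\le7$. Then $\Phi'(0)>0=\Phi'(d/3)$, and concavity gives $\Phi'>0$ on $[0,d/3)$. So $\Phi>0$ on $(0,d/3)$ and \eqref{test} never holds. This proves (ii).

Let $d\ge8$. Then $\Phi'(0)<0$, while $\Phi'$ is positive somewhere in $(0,d/3)$ because $\Phi(d/3)>\Phi(0)$. By strict concavity and $\Phi'(d/3)=0$, there is $\kappa'$ such that $\Phi'<0$ on $[0,\kappa')$ and $\Phi'>0$ on $(\kappa',d/3)$. Therefore $\Phi$ has exactly one zero $\kappa_d$ in $(0,d/3)$, and \eqref{test} holds exactly when $\kappa\le\kappa_d$. This proves (iii) with $\gamma_d=(1+\kappa_d)/2$.

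\begin{rem}
As in \cite{part2,frac}, explosion implies non-uniqueness for the normalized Fourier form of the scalar Montgomery-Smith equation. With initial value $1$, this equation reads
\[
\chi(\xi,t)=e^{-|\xi|^{2\gamma}t}+\int_0^t|\xi|^{2\gamma}e^{-|\xi|^{2\gamma}s}\int_{\mathbb R^d}\chi(\eta,t-s)\chi(\xi-\eta,t-s)H(\eta|\xi)\,d\eta\,ds .
\]
The constant $1$ is a solution. Conditioning on the first branching shows that $\PP_\xi(\zeta>t)$ is also a solution. By Theorem~\ref{nse}, these two solutions are distinct for $\gamma=1$ in all dimensions $3\le d\le11$, and for every admissible $\gamma$ when $d\le7$. We draw no conclusion about uniqueness for the NSE themselves.
\end{rem}

\end{document}
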